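\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The generalized Bobilev case]{The generalized Bobilev case: integrable and nonintegrable rolling of a gyroscopic ball in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ball with a gyroscope that rolls without slipping and twisting over a sphere in $\R^n$ is known to be integrable when its inertia operator is scalar. We drop this condition by allowing a different moment of inertia along the gyroscopic momentum $\kappa\in so(n)$. For all $n$ and $\kappa$, the resulting system is integrable on a plane and on a sphere of the same radius as the ball. For every ratio of the radii we find the exact number of independent real-analytic first integrals invariant under the stabilizer of $\kappa$. If $\kappa$ has simple spectrum, no invariance need be assumed, and the number is $n-1$ in the two cases above and $[n/2]+1$ in all others. We also show that if $\kappa^2$ has two distinct eigenvalues, then almost all reduced motions are quasi-periodic, for all radii and all inertia operators that share the symmetry of $\kappa$.
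\end{abstract}

\maketitle

\section{Introduction}

\subsection{A ball with a gyroscope in $\R^n$}
Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ} introduced the problem of a balanced $n$-dimensional ball with a gyroscope rolling without slipping and twisting over a fixed sphere. Its reduced equations on $M=TS^{n-1}$, $n\ge3$, are
\begin{equation}\label{ball}
\mathbf I\dot\omega=[\mathbf I\omega+\kappa,\omega]+\Lambda,\qquad \omega=\frac1\eps\,\gamma\wedge\dot\gamma,\qquad \Lambda\gamma=0 .
\end{equation}
Here $\gamma\in S^{n-1}$ is the normal at the contact point, $\mathbf I$ is the positive definite modified inertia operator on $so(n)$, $\kappa\in so(n)$ is the momentum of the gyroscope, and $\Lambda\in so(n)$ is the reaction. We write $x\wedge y=xy^T-yx^T$ and $\la A,B\ra=-\frac12\tr AB$. The radii of the sphere and the ball enter through $\eps=R_{\mathbf S}/(R_{\mathbf S}\pm R_{\mathbf B})\ne0$. Thus $\eps=1$ is rolling over a plane, and $\eps=1/2$ is rolling over an equal sphere. The flow preserves the energy and a smooth positive measure \cite[Proposition 7.3]{DGJ}, so almost every point of $M$ is recurrent.

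Two integrable families appear in \cite{DGJ}. In the first (Theorem 8.2), $\kappa=\kappa_{12}\mathbf e_1\wedge\mathbf e_2$ and $\mathbf I(x\wedge y)=\mathbb Ax\wedge\mathbb Ay$ with $\mathbb A=\mathrm{diag}(a_1,a_1,a_3,\dots,a_3)$. In the second, the generalized Demchenko case, $\kappa$ is arbitrary and $\mathbf I$ is scalar, which is called the Zhukovskiy condition. The second family was shown to be integrable for $n\le4$ in \cite{DGJ} and for $n\le6$ in \cite{DGJ2}. The general case was settled by Bolsinov, Konyaev, and Matveev \cite{BKM} and, independently, in \cite{DGJ3}.

For $n=3$ the Zhukovskiy condition is unnecessary. It suffices, for every $\eps$, that $\mathbf I$ be symmetric about the axis of the gyroscope, which is Bobilev's condition (see \cite{BMB}). We study what remains of this fact in higher dimensions.

\begin{dfn}
The \emph{generalized Bobilev case} is the system \eqref{ball} with
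\begin{equation}\label{bob}
\mathbf I\omega=\omega+c\la\kappa,\omega\ra\kappa,\qquad c\ne0,\qquad 1+c\la\kappa,\kappa\ra>0 .
\end{equation}
\end{dfn}

A common factor of $\mathbf I$ and $\kappa$ does not affect the motion. So for $n=3$ this is Bobilev's condition, and the excluded value $c=0$ is the generalized Demchenko case. Operators of this form already arise when the ball and the rotor both have scalar inertia, $\tau_1$ and $\tau_2$, and the rotor turns freely along $\exp(\psi\hat\kappa)$, $|\hat\kappa|=1$. Indeed, $p=\tau_2(\la\hat\kappa,\omega\ra+\dot\psi)$ is then constant, and the total momentum is $(\tau_1+\tau_2)\omega-\tau_2\la\hat\kappa,\omega\ra\hat\kappa+p\hat\kappa$.

\subsection{Results and outline}
Let $\lambda_j=k_j^2$, $k_1>\dots>k_d\ge0$, be the distinct eigenvalues of $-\kappa^2$, with eigenspaces $V_j$. The stabilizer of $\kappa$ in $O(n)$ is $G=G_1\times\dots\times G_d$, where $G_j=U(V_j)$ if $k_j>0$ and $G_j=O(V_j)$ if $k_j=0$. Let $N$ be the maximal number of functionally independent $G$-invariant real-analytic first integrals on $M$, and put
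\[
\delta=\dim M/G-N .
\]
This is the dimension of their generic common level sets in $M/G$. Complete integrability corresponds to $\delta=\dim S^{n-1}/G=d-1$. For $d=1$ every motion is a motion of a Demchenko case (in \eqref{second} below $q$ is constant), so we assume $d\ge2$.

\begin{thm}\label{main}
Consider the generalized Bobilev case with $d\ge2$.
\begin{itemize}
\item[(i)] If $\eps\in\{1,1/2\}$, then $\delta=d-1$ and almost every trajectory in $M$ is quasi-periodic. For $\eps=1/2$ this holds in the original time, and for $\eps=1$ after the substitution $d\tau=(1+c|\kappa\gamma|^2)^{-1/2}dt$.
\item[(ii)] If $\eps\notin\{1,1/2\}$, then $\delta=2d-3$.
\item[(iii)] If $\kappa$ has simple spectrum, the maximal number of independent real-analytic first integrals on $M$, invariant or not, is $n-1$ for $\eps\in\{1,1/2\}$ and $[n/2]+1$ otherwise.
\end{itemize}
\end{thm}

Thus a complete set of invariant analytic integrals exists if and only if $\eps\in\{1,1/2\}$ or $d=2$. For $d=2$ the special form of $\mathbf I$ can also be dropped.

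\begin{thm}\label{two}
Let $d=2$, let $\eps\ne0$ be arbitrary, and let $\mathbf I$ be any $G$-invariant inertia operator. Then almost every trajectory of \eqref{ball} is quasi-periodic, in the original time, on a torus of dimension at most $5$. If $\kappa$ has rank two, the dimension is at most $3$.
\end{thm}

This class contains the systems of \cite[Theorem 8.2]{DGJ}, as well as the rigid body operators $\mathbf I\omega=J\omega+\omega J$ with $J$ scalar on $V_1$ and $V_2$. For $d\ge3$ we do not classify inertia operators outside \eqref{bob}, and the negative statements concern analytic integrals only.

In Section \ref{s2} we construct the first integrals and bound $\delta$ from above. Section \ref{s3} proves quasi-periodicity for $\eps=1/2$ and $\eps=1$. In Section \ref{s4} we obtain the matching lower bounds and item (iii). Theorem \ref{two} is proved in Section \ref{s5}.

\section{First integrals of the generalized Bobilev case}\label{s2}

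\subsection{The equations of motion}
Put
\[
s=\eps/c,\quad \nu=1-2\eps,\quad \theta=(1-\eps)s,\quad B=\mathrm{Id}-c\kappa^2,\quad \beta=\la B\gamma,\gamma\ra .
\]
The eigenvalues $b_j=1+c\lambda_j$ of $B$ are positive by \eqref{bob}. We have $\mathbf I\omega+\kappa=\omega+q\kappa$, where
\begin{equation}\label{q}
q=1-\la\kappa\gamma,\dot\gamma\ra/s .
\end{equation}
Applying \eqref{ball} to the vector $\gamma$ gives
\begin{equation}\label{second}
\ddot\gamma=q\kappa\dot\gamma+\eps\dot q\,\kappa\gamma+\mu\gamma,\qquad \mu=q\la\kappa\gamma,\dot\gamma\ra-|\dot\gamma|^2 .
\end{equation}
We normalize the energy integral as
\[
\Omega=\eps^2\la\mathbf I\omega,\omega\ra-\eps s=|\dot\gamma|^2+\eps s(q-1)^2-\eps s,
\]
so that $\mu=\nu sq-\Omega-\theta q^2$. The vector $w=\dot\gamma-\eps q\kappa\gamma$ satisfies
\begin{equation}\label{yO}
\la\kappa\gamma,w\ra=s(1-q\beta),\qquad \Omega=|w|^2-\eps sq^2\beta .
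\end{equation}
Hence $(\gamma,w)$, with $|\gamma|=1$ and $\la\gamma,w\ra=0$, are global variables on $M$. The vector field $\mathbf X$ of the system becomes
\begin{equation}\label{first}
\dot\gamma=w+\eps q\kappa\gamma,\qquad \dot w=(1-\eps)q\kappa w+(\nu sq-\Omega)\gamma-\theta q^2B\gamma .
\end{equation}

\subsection{A linear system with a spectral parameter}
Let $\gamma_j,w_j$ be the components in $V_j$. The $G$-orbits are separated by the invariants
\[
S_j=(u_j,x_j,y_j,e_j)=\big(|\gamma_j|^2,\ \la\gamma_j,w_j\ra,\ \la\kappa\gamma_j,w_j\ra,\ |w_j|^2\big).
\]
By \eqref{first}, $S_j$ is a solution, for $\lambda=\lambda_j$, of
\begin{equation}\label{lin}
\begin{gathered}
\dot u=2x,\qquad \dot x=e-\nu qy+m_\lambda u,\qquad \dot y=\nu\lambda qx,\qquad \dot e=2m_\lambda x,\\
m_\lambda=\nu sq-\Omega-\theta(1+c\lambda)q^2 .
\end{gathered}
\end{equation}
The constant vector $S_0=-(1,0,s,\Omega)$ solves \eqref{lin} for $\lambda=\lambda_0:=-1/c$. We form a generating function as Moser did for the Neumann system \cite{Mo}, but with this additional pole:
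\begin{equation}\label{gen}
S(\lambda)=(U,X,Y,E)=\sum_{j=0}^d\frac{S_j}{\lambda-\lambda_j}.
\end{equation}
A hat, as in $\hat U$, will indicate that the term $j=0$ is omitted.

\begin{prop}\label{integrals}
For every $\eps$ and $\lambda$, the vector $S(\lambda)$ solves \eqref{lin}, and
\[
Q=q\beta^{1/(2\eps)},\qquad \Delta(\lambda)=\lambda(UE-X^2)-Y^2
\]
are first integrals. For $\eps=1/2$ so is $Y(\lambda)$, and for $\eps=1$ so is
\[
\Phi(\lambda)=\lambda(E+\Omega U)-2sY .
\]
\end{prop}

\begin{proof}
The system \eqref{lin} is affine in $\lambda$, and $\lambda$ multiplies only $u$ and $x$. Since $\sum_{j=0}^du_j=\sum_{j=0}^dx_j=0$, the sum \eqref{gen} is a solution. Differentiation shows that \eqref{lin} preserves $\lambda(ue-x^2)-y^2$. It preserves $y$ if $\nu=0$, and $\lambda(e+\Omega u)-2sy$ if $\nu=-1$, $\theta=0$. Finally, $\sum_{j\ge1}\dot y_j=\nu q\dot\beta/(2c)$, which together with \eqref{yO} gives $2\eps\beta\dot q+q\dot\beta=0$.
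\end{proof}

\subsection{The level sets}
On the open set where $u_1,\dots,u_d>0$, the function
\[
U(\lambda)=\frac1{1+c\lambda}\sum_{j=1}^d\frac{b_ju_j}{\lambda-\lambda_j}
\]
has $d-1$ zeros $\zeta_i\in(\lambda_{i+1},\lambda_i)$, and they determine $U$. Since $\sum x_j=0$, the values $X(\zeta_i)$ determine $X$.

\begin{prop}\label{upper}
We have $\delta\le2d-3$ for all $\eps$, and $\delta\le d-1$ for $\eps\in\{1,1/2\}$.
\end{prop}

\begin{proof}
Fix the values of $\Omega$ and of the integrals of Proposition \ref{integrals}, and fix $\zeta_1,\dots,\zeta_{d-1}$. It suffices to show that the remaining set in $M/G$ has dimension at most $d-2$, and is finite if $\eps\in\{1,1/2\}$. Now $U$, $\beta$, and $q$ are known, and $E$ is recovered from $X$, $Y$, and $\Delta$. Moreover,
\[
\zeta_iX(\zeta_i)^2=-\Delta(\zeta_i)-Y(\zeta_i)^2,
\]
so $Y$ determines $X$ up to finitely many choices. This settles $\eps=1/2$.

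In general, $\hat Y=R(\lambda)/\prod_{j\ge1}(\lambda-\lambda_j)$ with $\deg R\le d-1$. The coefficient of $\lambda^{d-1}$ in $R$ is the known number $s(1-q\beta)$. If $\lambda_d=0$, then $y_d=0$ and $R(0)=0$. Otherwise $Y(0)^2=-\Delta(0)$ leaves at most two values for $R(0)$. So $Y$ depends on at most $d-2$ parameters.

For $\eps=1$ we use the identity
\[
(Y-sU)^2+\lambda X^2=U\Phi+(s^2-\lambda\Omega)U^2-\Delta,
\]
whose right-hand side is known. With $\lambda=-z^2$, the left-hand side is $A(z)A(-z)$, where $A=Y-sU+zX$ has a fixed denominator. A polynomial has only finitely many factorizations of this type, and $A$ determines $X$ and $Y$.
\end{proof}

\section{Rolling over an equal sphere and over a plane}\label{s3}

\subsection{Quasi-periodicity}
We use a variant of the standard reconstruction theorems (see \cite{Fi,Zu}).

\begin{lem}\label{qp}
Let $K\times\R^r$ act smoothly on a manifold, where $K$ is a compact Lie group. Suppose that the orbit of $\mathbf x$ lies in a set $\mathcal L$ which, near $\mathbf x$, is a submanifold of the same dimension as the orbit. If $\mathbf x$ is recurrent for a one-parameter subgroup, then its trajectory is quasi-periodic.
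\end{lem}

\begin{proof}
The orbit map into $\mathcal L$ is open at the identity, so $\mathbf x$ is also recurrent in the orbit regarded as a homogeneous space. A bi-invariant metric on the group induces an invariant metric on this space. Its isometry group is a Lie group that acts properly. A one-parameter subgroup of a Lie group is either a closed copy of $\R$ or dense in a torus, and recurrence excludes the first possibility.
\end{proof}

We take for $\mathcal L$ the level sets from the proof of Proposition \ref{upper}. It remains to find complete commuting $G$-invariant vector fields that preserve $\mathcal L$, span $d-1$ dimensions modulo the $G$-orbits at almost every point, and, together with $G$, generate the flow.

\subsection{The case $\eps=1/2$}
Here \eqref{first} is Hamiltonian with respect to $dw\wedge d\gamma$, with the Hamiltonian
\[
\frac\Omega2=\frac12|w|^2-\frac{(s-\la\kappa\gamma,w\ra)^2}{4s\la B\gamma,\gamma\ra}.
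\]
For a fixed value of the integral $\la\kappa\gamma,w\ra$ this is Braden's Hamiltonian \cite{Br}. We recall its separation of variables, since $B$ has multiple eigenvalues.

The functions $y_j$ and $u_je_j-x_j^2$ Poisson commute with all $G$-invariant functions; fix their values. Since $d\ln u_j=d\ln\beta+\sum_id\zeta_i/(\zeta_i-\lambda_j)$, the radial part of $\la w,d\gamma\ra$ is
\[
\frac12\sum_jx_j\,d\ln u_j=\frac12\sum_iX(\zeta_i)\,d\zeta_i .
\]
Thus $\zeta_i$ and $X(\zeta_i)/2$ are Darboux coordinates on the reduced space. Write $UE-X^2=\Pi(\lambda)/\prod_{j=0}^d(\lambda-\lambda_j)^2$. By \eqref{yO}, $\Pi$ has leading term $(s-\la\kappa\gamma,w\ra)^2\lambda^{2d-1}$, and its values at $\lambda_1,\dots,\lambda_d$ have been fixed. The other $d-1$ parameters of $\Pi$ are determined by the St\"ackel relations
\[
\Pi(\zeta_i)=-X(\zeta_i)^2\prod_{j=0}^d(\zeta_i-\lambda_j)^2 .
\]
They are therefore independent and in involution. Also, $\Omega$ is a constant multiple of $\Pi(\lambda_0)$ and has compact level sets. So Lemma \ref{qp} applies to the Hamiltonian vector fields of the coefficients of $\Pi$.

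\subsection{The case $\eps=1$}
Now $|w|$ is constant along \eqref{first}. For an $SO(n)$-invariant function $f(\kappa,\gamma,w)$, let $\nabla f\in so(n)$ be its gradient in $\kappa$, and define the vector field
\[
\mathbf Y_f:\qquad \dot\gamma=(\nabla f)\gamma,\qquad \dot w=(\nabla f)w .
\]
It is $G$-invariant and preserves $|w|$, hence is complete. For a second such function $f'$, invariance gives $\mathbf Y_f(f')=\la\kappa,[\nabla f,\nabla f']\ra$, which is the Lie--Poisson bracket in $\kappa$. If it vanishes for all $\kappa$, then $\mathbf Y_f$ and $\mathbf Y_{f'}$ commute. Indeed, on the $SO(n)$-orbit of $(\gamma^0,w^0)$, the field $\mathbf Y_f$ is the image of the Hamiltonian field of the left-invariant function $f(\cdot,\gamma^0,w^0)$ on $T^*SO(n)$, restricted to the level $\kappa$ of the spatial momentum.

Commuting functions are supplied by Sklyanin's construction for the reflection equation \cite{Sk} (see \cite{NO} for its relation to $so(n)$). We verify directly what we need. Let $R_z=(z-\kappa)^{-1}$, let $\Xi$ be the matrix with columns $\gamma,w$, and put $\lambda=-z^2$. Then
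\[
\sigma_z:=\Xi^TR_z\Xi=-\begin{pmatrix}z\hat U&zX-\hat Y\\ zX+\hat Y&z\hat E\end{pmatrix}.
\]
Let $f=\tr K\sigma_z$ and $f'=\tr K'\sigma_v$, with constant $2\times2$ matrices $K,K'$. Then $\nabla f=A^T-A$, where $A=R_z\Xi K\Xi^TR_z$, and
\[
\mathbf Y_f(f')=\tr\big([\kappa,A]\nabla f'\big)=\tr\big([R_z,\Xi K\Xi^T]\nabla f'\big).
\]
Using $R_v^T=-R_{-v}$ and $(z-v)R_zR_v=R_v-R_z$, we obtain
\begin{equation}\label{bracket}
\mathbf Y_f(f')=\tr\sigma_z\Big(\frac{K\sigma_vK'-K'\sigma_vK}{z-v}+\frac{K\sigma_v^TK'^T-K'^T\sigma_v^TK}{z+v}\Big).
\end{equation}
Taking for $K'$ the adjugate of $\sigma_v$ at a given point shows that $\mathbf Y_f$ preserves $\det\sigma_v$. Fix $a\in\R$ and set
\[
f_z=\tr(\mathsf D+z^{-1}\mathsf N)\sigma_z,\qquad \mathsf D=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad \mathsf N=\begin{pmatrix}0&s\\-s&0\end{pmatrix}.
\]
Thus $zf_z=\lambda(\hat E+a\hat U)-2s\hat Y$. The fields $\mathbf Y_{f_z}$ span a finite-dimensional space, and they have the following four properties.

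\emph{They commute.} With $\Sigma=\sigma_v-\sigma_v^T$, formula \eqref{bracket} gives
\[
\mathbf Y_{f_z}(f_v)=(zv)^{-1}\tr\sigma_z(\mathsf D\Sigma\mathsf N-\mathsf N\Sigma\mathsf D)=0,
\]
because $\Sigma\mathsf N=\mathsf N\Sigma$ is a scalar matrix.

\emph{They preserve the level sets $\mathcal L$ on which $\Omega=a$.} Replacing $\Omega$ by $a$ in $S_0$ turns $\Delta$ into
\[
\Delta_a=-\det\sigma_z-\frac{zf_z}{\lambda-\lambda_0}+\frac{\lambda a-s^2}{(\lambda-\lambda_0)^2},
\]
which is preserved. By \eqref{yO}, $\lambda^2\Delta_a\to\beta(\Omega-a)/c$ as $\lambda\to\infty$. So the hypersurface $\Omega=a$ is invariant. On it, $\Delta$, $\Phi$, and $sQ^2=|w|^2-a$ are preserved.

\emph{For $a=\Omega$, they generically span at least $d-1$ dimensions modulo the $G$-orbits.} Put $W=\hat E-a\hat U$ and $\lambda'=-v^2$. For the $G$-invariant functions $\tr\mathsf D\sigma_v$, formula \eqref{bracket} gives
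\[
\mathbf Y_{f_z}(\tr\mathsf D\sigma_v)=4szv\,\frac{W(\lambda)X(\lambda')-X(\lambda)W(\lambda')}{\lambda-\lambda'} .
\]
If $w=0$ and all $u_j>0$, then $W=s\hat U/\beta$ has $d-1$ simple zeros. For small generic $w$ these zeros persist, and $X$ does not vanish at them. Evaluated at these zeros, the last fraction is a nondegenerate diagonal matrix. Hence this rational kernel has rank at least $d-1$. By analyticity the same holds at almost every point of $M$.

\emph{They generate the flow.} The coefficient of $z^{-3}$ in the expansion of $f_z$ at infinity is
\[
\phi=\la\kappa^2w,w\ra+a\la\kappa^2\gamma,\gamma\ra+2s\la\kappa\gamma,w\ra,
\]
and $\frac12\nabla\phi=w\wedge\kappa w+a\gamma\wedge\kappa\gamma+s\,w\wedge\gamma$. Let $\mathbf K=(\kappa\gamma,\kappa w)$ be the generator of $\exp(t\kappa)\in G$, and let $y=\la\kappa\gamma,w\ra$. The field $\frac12\mathbf Y_\phi+|w|^2\mathbf K$ is
\[
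\dot\gamma=(s-y)w+(|w|^2-a)\kappa\gamma,\qquad \dot w=(ay-s|w|^2)\gamma .
\]
By \eqref{yO} and \eqref{first}, on $\Omega=a$ it equals $sq\beta\,\mathbf X=sQ\sqrt\beta\,\mathbf X$.

Since $Q\ne0$ almost everywhere, Lemma \ref{qp} shows that almost every trajectory of $\sqrt\beta\,\mathbf X$ is quasi-periodic.

\section{Absence of further analytic integrals}\label{s4}

For $d=2$ we have $\delta\ge1$, because $\beta$ is not conserved. In Subsections \ref{loops}--\ref{mono} we assume $d\ge3$, so that $k_1>k_2>0$. We use Ziglin's monodromy method \cite{Zi}. To reach real-analytic integrals, it has to be applied to complex loops arbitrarily close to the real phase space (see \cite{Zi2,MP,Au}). We do not compute along such loops. Instead, we connect them, within an analytic family, to one complex loop on which the computation is explicit.

\subsection{A family of homoclinic loops}\label{loops}
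To allow a rescaling of time, replace the constant $1$ in \eqref{q} by $g\in\C$. The system \eqref{lin} and its solution \eqref{gen} remain valid, with $sg$ in place of $s$ in $S_0$ and in the term $\nu sq$. If $g\ne0$, we return to the original system by multiplying time by $g$ and dividing $q$ and $w$ by $g$.

Identify $\kappa/k_j$ on $V_1$ and $V_2$ with $i$, and consider the motions $\gamma=\sum_{j=1,2}\sqrt{u_j}\,e^{i\varphi_j}\mathbf v_j$ with fixed unit vectors $\mathbf v_j\in V_j$. Put $D=b_2-b_1$. Then $u_1=(b_2-\beta)/D$ and $u_2=(\beta-b_1)/D$. By \eqref{second}, the momenta $J_j=u_j\dot\varphi_j$ satisfy $\dot J_j=k_j(\frac12q\dot u_j+\eps\dot qu_j)$. Since $q\dot\beta=-2\eps\beta\dot q$, this means
\[
D\dot J_1=\eps k_1b_2\dot q,\qquad D\dot J_2=-\eps k_2b_1\dot q .
\]
Uniform rotations with $q=1$, $\dot\varphi_j=\xi_j$, and $\beta=\beta_0$ are parametrized by the smooth irreducible complex surface
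\[
\mathcal E=\{\mathbf p=(\xi_1,\xi_2,\beta_0)\in\C^2\times\C^*\ :\ \xi_1(k_1-\xi_1)=\xi_2(k_2-\xi_2)\}.
\]
The common value $\mu_0$ of the two products is the value of $\mu$, and $g=1+s^{-1}\sum k_j\xi_ju_j^0$, where $u_j^0=u_j(\beta_0)$.

Consider the level curve, through such a rotation, of $Q$, of the integrals just found, and of the energy
\[
\frac{\dot u_2^2}{4u_1u_2}+\frac{J_1^2}{u_1}+\frac{J_2^2}{u_2}+\eps s(q-g)^2 .
\]
On it $q=(\beta/\beta_0)^{-1/(2\eps)}$. With $h=\beta-\beta_0$ and $r=q-1$, we have
\[
D(J_1-\xi_1u_1)=\xi_1h+\eps k_1b_2r,\qquad D(J_2-\xi_2u_2)=-\xi_2h-\eps k_2b_1r .
\]
Substitution in the energy gives $\dot\beta^2=h^2f(\beta,\mathbf p)$, where
\begin{equation}\label{F}
\begin{aligned}
-\tfrac14h^2f={}&u_2(\xi_1h+\eps k_1b_2r)^2+u_1(\xi_2h+\eps k_2b_1r)^2\\
&+u_1u_2\big(D(\xi_1^2-\xi_2^2)(h+2\eps\beta_0r)+\eps sD^2r^2\big).
\end{aligned}
\end{equation}
As $h+2\eps\beta_0r=O(h^2)$, the function $f$ is holomorphic at $\beta_0$. On the curve, $x_j=\dot u_j/2$, while $y_j$ and $e_j$ are holomorphic in $(\beta,\mathbf p)$. Indeed, they are obtained from \eqref{lin} by integration in $u_j$, starting from the values $k_j(\xi_j-\eps k_j)u_j^0$ and $(\xi_j-\eps k_j)^2u_j^0$.

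If $\beta_0=b_1$, or if $\xi_1=\xi_2=0$, then \eqref{F} reduces to
\begin{equation}\label{Fs}
-\tfrac14h^2f=\xi_1^2h^2+2\eps k_1\xi_1\beta hr+\eps sr^2\beta(b_1b_2-\beta).
\end{equation}
Let $f_0$ and $f_1$ be the values of $f$ and $\partial_\beta f$ at $\beta_0$. They are polynomials in $\xi_1,\xi_2,\beta_0^{\pm1}$, of degree at most two in $\xi$. From \eqref{F},
\begin{equation}\label{f0}
f_0\big|_{\beta_0=b_1}=-(2\xi_2-k_2)^2,\qquad
f_0=\frac{\beta_0-b_1b_2}{c\beta_0}+4\mu_0+O(\mu_0^2)\quad\text{near }\xi=0 .
\end{equation}

\begin{dfn}
A \emph{loop} is a pair $(\mathbf p,\beta_*)$, with $\beta_*\ne\beta_0$, such that the segment $[\beta_0,\beta_*]\subset\C$ avoids $0$, and the only zero of $f(\cdot,\mathbf p)$ on it is a simple zero at $\beta_*$. Its \emph{trace} is the part of the level curve that lies over this segment.
\end{dfn}

Loops form a complex manifold locally isomorphic to $\mathcal E$. By \eqref{Fs}, $\ell_0=((0,0,b_1),b_1b_2)$ is a loop. Let $\mathcal W$ be its connected component.

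Let $\mathcal P$ be the complexification of $M/(G_1\times G_2)$. It is the normal affine variety with coordinates $S_1$, $S_2$, and $\gamma_j,w_j$ for $j\ge3$, given by $\sum u_j=1$, $\sum x_j=0$, and $\lambda_j(u_je_j-x_j^2)=y_j^2$ for those $j\le2$ with $\dim V_j=2$. It is smooth where $u_1\ne0$ and $S_2\ne0$. When $g\ne0$, the rescaled trace of a loop lies in $\mathcal P$.

\begin{lem}\label{near}
Let $\mathcal U\subset\mathcal P$ be a neighborhood of $M/(G_1\times G_2)$. There is a nonempty open set of loops in $\mathcal W$ for which $g\ne0$ and the rescaled trace lies in $\mathcal U\cap\{u_1\ne0\}$.
\end{lem}

\begin{proof}
At $\mathbf p_0=(0,0,b_1b_2)$ we have $f_0=0$ and $f_1\ne0$. Let $\mathcal B$ be the irreducible component of $\{f_0=0\}$ through $\mathbf p_0$. The set $\mathcal B^\circ=\mathcal B\setminus\{f_1=0\}$ is connected and dense in $\mathcal B$. On a small connected neighborhood $\mathcal O$ of $\mathcal B^\circ$, the implicit function theorem gives a simple zero $\beta_*$ close to $\beta_0$. This yields a family of small loops over the connected set $\mathcal O\setminus\{f_0=0\}$. The family lies in $\mathcal W$, because the loops $((0,0,\beta_0),b_1b_2)$, with $\beta_0$ between $b_1b_2$ and $b_1$, join it to $\ell_0$.

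By \eqref{f0}, $\beta_0$ is not constant on the algebraic curve $\mathcal B$. So $\mathcal B$ contains a sequence with $\beta_0\to b_1$. This sequence is bounded: along an unbounded subsequence we would have $\xi_1^2/\xi_2^2\to1$ and $f_0/\xi_2^2\to-4$. Therefore $\mathcal B$ contains a point
\[
\mathbf p_1=(\xi_1,k_2/2,b_1),\qquad \xi_1=\tfrac12\big(k_1\pm\sqrt{\lambda_1-\lambda_2}\big)>0 .
\]
It describes a real uniform rotation in $V_1$. If $g(\mathbf p_1)\ne0$, there are small loops whose traces converge to this real point, and we are done.

Suppose that $g(\mathbf p_1)=0$, that is, $s=-k_1\xi_1$. Expanding \eqref{Fs} at $\mathbf p_1$, we find
\[
cb_1f_1=1+2ck_1\xi_1+\xi_1(k_1-2\xi_1)/s=2b_1\xi_1/k_1>0 .
\]
Thus $\mathbf p_1\in\mathcal B^\circ$ and $\partial f/\partial u_2=Df_1<0$. Keep $\beta_0=b_1$, and move $\xi_1$ slightly along $\R$ so that $f_0=4\xi_1(k_1-\xi_1)-\lambda_2$ becomes positive. The curve does not depend on $\xi_2$, since $u_2^0=0$. Now $g$ is real and nonzero, and $f>0$ from $u_2=0$ up to its zero at a small $u_2>0$. The trace of this loop consists of real motions, so all nearby loops have the required property.
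\end{proof}

\subsection{The linear system along a loop}
Fix $j\ge3$, and write $\lambda=\lambda_j$ and $k=k_j<k_2$. For a given loop, let $\Gamma$ be the part of the level curve over a thin neighborhood of $[\beta_0,\beta_*]$, with $\beta_0$ removed. It is a double cover, branched at the turning point $\beta_*$, with two punctures over $\beta_0$. Near the punctures, \eqref{lin} has the form $h\,dS/d\beta=\pm A(\beta)S$ with $A$ holomorphic. The eigenvalues of $A(\beta_0)$ are
\[
0,\ 0,\ \pm\varrho_j,\qquad \varrho_j^2=(4\mu_0-\lambda_j)/f_0 .
\]
Its kernel is the plane $x=0$, $e=\nu y-m^0u$, where $m^0=m_\lambda(\beta_0)$.

Suppose that $\varrho_j$ is not a nonzero integer. Then every vector of the kernel is the initial value of a unique solution holomorphic at the puncture. Continuing these solutions along the segment to the turning point, we get two planes $H^\pm\subset\C^4$, one for each puncture. They depend holomorphically on the loop. Time reversal shows that the reflection $x\mapsto-x$ interchanges them.

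\begin{lem}\label{key}
If $\eps\notin\{1,1/2\}$, then $H^+\ne H^-$ on an open dense subset of $\mathcal W$.
\end{lem}

\begin{proof}
At $\ell_0$ we have $\varrho_j=k/k_2\in[0,1)$. The loops with $\varrho_j\in\mathbb Z\setminus\{0\}$ therefore form a proper analytic subset of $\mathcal W$, whose complement is connected. So it suffices to consider $\ell_0$. Let $\tilde S=(\tilde u,\tilde x,\tilde y,\tilde e)$ be the solution equal to $(0,1,0,0)$ at the turning point. If $H^+=H^-$, this plane is invariant under the reflection, so it either contains $(0,1,0,0)$ or lies in $\{x=0\}$. We exclude both cases.

\emph{Step 1: the solution $\tilde S$.} Parametrize the loop by $T\in(-k_2,k_2)$, where $\beta=b_1b_2/(1+cT^2)$, and let $t=0$ at $T=0$. By \eqref{Fs},
\[
\dot\beta=2i\eps r\beta T,\quad \dot T=-isr(1+cT^2),\quad \dot q=-iqrT,\quad \mu=-sr-\theta r^2 .
\]
Consider the scalar form of \eqref{second},
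\begin{equation}\label{scalar}
\ddot z=ik(q\dot z+\eps\dot qz)+\mu z .
\end{equation}
In the variable $T$ it has real coefficients and no singularities on $(-k_2,k_2)$. Substitution shows that
\[
z_1=\sqrt\beta\,(T+k),\qquad \dot z_1=ir\sqrt\beta\,(\eps kT-s),
\]
is a solution. Let $z_2$ be an independent real solution.

If $z$ and $z^*$ solve \eqref{scalar}, then $\bar z(t)=z^*(-t)$ solves it with $-k$ in place of $k$. Put $w=\dot z-i\eps kqz$ and $\bar w=\dot{\bar z}+i\eps kq\bar z$. Then
\[
\big(z\bar z,\ \tfrac12(z\bar w+\bar zw),\ \tfrac{ik}2(z\bar w-\bar zw),\ w\bar w\big)
\]
solves \eqref{lin}. At $t=0$ its second entry is a nonzero multiple of the Wronskian of $z,z^*$, and the other entries are symmetric in $z,z^*$. Hence, up to a constant factor,
\[
\tilde u(T)=z_2(T)z_1(-T)-z_1(T)z_2(-T).
\]

The polar angle $\psi(T)$ of $(z_1,z_2)$ is strictly monotone, and $\tilde u(T)=0$ means that $\psi(T)-\psi(-T)\in\pi\mathbb Z$. If $\tilde u$ had two zeros in $(0,k_2)$, then $\psi$ would vary by at least $2\pi$, and $z_1$ would have two zeros. So \emph{$\tilde u$ has at most one zero in $(0,k_2)$.}

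Next, the normalized Wronskian $W=\exp(ik\int_0^tq\,dt)$ is positive and satisfies $W(T)W(-T)=1$. The derivative of $z_2/z_1$ in $T$ is a nonzero constant multiple of $W/(|r|(T+k)^2)$. Since $r$ has a simple zero at $T=k_2$, the difference $(z_2/z_1)(T)-(z_2/z_1)(-T)$ is unbounded as $T\to k_2$. As $z_1(\pm k_2)\ne0$, so is $\tilde u$. This excludes the first case.

\emph{Step 2: two orthogonality relations.} Suppose that $H^+\subset\{x=0\}$. Put $\tilde L=\frac\nu2\int q\,d\tilde u$, integrating from the turning point, so that $\tilde y=\lambda\tilde L$. For every solution $S$ of \eqref{lin}, differentiation shows that
\[
u\tilde e+e\tilde u-2x\tilde x-2y\tilde L
\]
is constant. For the solutions in $H^+$, evaluation at the turning point shows that the constant is zero. At the puncture, these solutions have the form $(u^0,0,y^0,\nu y^0-m^0u^0)+O(h)$ with arbitrary $u^0,y^0$. On the other hand, $\tilde S$ and $\tilde L$ are $O(|h|^{-\alpha})$ for any $\alpha\in(\varrho_j,1)$. Letting $h\to0$, we obtain
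\[
u^0\int(m_\lambda-m^0)\,d\tilde u-\nu y^0\int r\,d\tilde u=0,
\]
with integrals over $0<T<k_2$. Here $m_\lambda-m^0=\mathrm{const}\cdot r-\theta b_jr^2$. The assumption on $\eps$ says exactly that $\nu\theta\ne0$. Therefore $\int r\,d\tilde u=\int r^2d\tilde u=0$. Integrating by parts, with vanishing boundary terms, we get
\[
\int\tilde u\,(r-r_0)\,dr=0\qquad\text{for every }r_0\in\R .
\]
But $r$ is strictly monotone, and $\tilde u$ has at most one zero. For a suitable $r_0$ the integrand does not change sign, which is a contradiction.
\end{proof}

If $\lambda_j=0$, then $y_j=0$, and only the lines $H^\pm\cap\{y=0\}$ are relevant. They are also generically distinct. Indeed, the solution $S(0)$ from \eqref{gen} belongs to both planes, and its third entry
\[
Y(0)=-b_1\xi_1u_1^0/k_1-b_2\xi_2u_2^0/k_2
\]
is generically nonzero. In this case we denote the two lines by $H^\pm$ from now on.

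\subsection{Monodromy and the number of integrals}\label{mono}

\begin{prop}\label{lower}
We have $\delta\ge d-1$ for all $\eps$, and $\delta\ge2d-3$ for $\eps\notin\{1,1/2\}$.
\end{prop}

\begin{proof}
Take $N$ independent $G$-invariant analytic integrals. Extend them analytically to $\R^{2n}$ and average over $G$. By Luna's theorem \cite{Lu}, an analytic function invariant under a compact linear group is an analytic function of the generators of its polynomial invariants. So the integrals extend holomorphically to a connected neighborhood $\mathcal U$ of $M/(G_1\times G_2)$ in $\mathcal P$. Since $\mathcal P$ is normal, the smooth part of $\mathcal U$ is connected. There the extensions remain independent first integrals, invariant under $G'=G_3\times\dots\times G_d$.

Choose a generic loop from the open set of Lemma \ref{near}. Its curve $\Gamma$, if thin enough, is a phase curve in the smooth part of $\mathcal U$. By \eqref{f0}, the functions $f_0$ and $\mu_0$ are independent. We may therefore assume that $1,\varrho_3,\dots,\varrho_d$ are linearly independent over $\mathbb Q$. If $\eps\notin\{1,1/2\}$, we may also assume that $H_j^+\ne H_j^-$ for all $j\ge3$.

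Ziglin's lemma \cite{Zi} states that, for $N$ independent holomorphic germs, there are $N$ polynomials in them whose lowest homogeneous terms are algebraically independent. Apply it at a point of $\Gamma$. The lowest terms of first integrals are polynomials on the normal space $\mathcal N$ of $\Gamma$, invariant under the monodromy of the normal variational equation. Ours are also $G'$-invariant. Let $\mathcal H\subset GL(\mathcal N)$ be the algebraic group generated by the monodromy and $G'$. Then $N$ is at most the codimension of a generic $\mathcal H$-orbit.

The quadratic map $(S_3,\dots,S_d)$ on $\mathcal N$ is $G'$-invariant, and it takes solutions of the variational equation to solutions of the systems \eqref{lin}. So $\mathcal H$ acts on its image. Let $p$ be the dimension of a generic orbit there. A generic orbit of the complexification of $G'$ has codimension $\dim M/G-1$ in $\mathcal N$. Consequently $\delta\ge1+p$.

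The monodromy around either puncture acts on $S_j$ as the identity on $H_j^\pm$, and its two other eigenvalues are $e^{2\pi i\varrho_j}$ and $e^{-2\pi i\varrho_j}$. By rational independence, the Zariski closure of its powers is a product of $d-2$ one-dimensional tori, one for each $j$. Hence $p\ge d-2$.

Let $A_j^\pm$ be generators of these tori. They are skew-symmetric for the nondegenerate form $ue-x^2-y^2/\lambda_j$, or for $ue-x^2$ on $\{y=0\}$ if $\lambda_j=0$. So their images are the planes $(H_j^\pm)^\perp$. The values of $S_j$ are dense either in the whole space or in the null cone, which is irreducible and spans the space. If $H_j^+\ne H_j^-$, then generically $A_j^+S_j\notin(H_j^-)^\perp$ and $A_j^-S_j\ne0$. These two vectors are independent, and so $p\ge2(d-2)$.
\end{proof}

Propositions \ref{upper} and \ref{lower}, together with Section \ref{s3}, prove items (i) and (ii) of Theorem \ref{main}.

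\subsection{Simple spectrum}
Let $\kappa$ have simple spectrum. We show that every analytic integral is invariant under the rotations of each plane $V_j$ with $k_j>0$.

The Fourier components of an integral with respect to these rotations are again analytic integrals. Take a nonzero component, of weight $l$. Expand it in $\gamma_p,\dot\gamma_p$, $p\ne j$, along the surface of uniform rotations $\gamma=e^{i\varphi}\mathbf v_j$. Its lowest term is $e^{il\varphi}$ times a polynomial in these variables, with coefficients analytic in $\dot\varphi$, and it is preserved by the linearized flow. With $q=1-k_j\dot\varphi/s$ and $\xi=\dot\varphi/q$, the eigenvalues of the linearization of \eqref{second} in $V_p$ are
\[
\frac q2\Big(\pm ik_p\pm\sqrt{4\xi(k_j-\xi)-\lambda_p}\Big).
\]
So for generic $\xi$, the number $ilq\xi$ is an integer combination of them. Since there are countably many combinations, one such relation holds on an interval. The functions $1$, $\xi$, and $\sqrt{4\xi(k_j-\xi)-\lambda_p}$, $p\ne j$, are linearly independent, because the square roots have distinct branch points. Thus $l=0$.

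These rotations generate a subgroup of index at most two in $G$. Every analytic integral is therefore algebraic over the $G$-invariant ones, and the maximal number of independent analytic integrals is $N=\dim M/G-\delta$. Finally, $\dim M/G=3d-2$ for $n=2d$, and $\dim M/G=3d-3$ for $n=2d-1$. This gives item (iii) and completes the proof of Theorem \ref{main}.

\section{Arbitrary symmetric inertia operators for $d=2$}\label{s5}

As in the classical problem of a rolling solid of revolution, the reduced equations will be linear in a shape variable. For related symmetric cases without a gyroscope, see \cite{FGM,GJ}.

\begin{proof}[Proof of Theorem \ref{two}]
Let $C\in O(n)$ be a complex conjugation on each $V_j$ with $k_j>0$, and the identity on $\ker\kappa$. Then $C\kappa C=-\kappa$. The $G$-fixed part of $so(n)$ is spanned by the $\kappa|_{V_j}$, and $\mathrm{Ad}_C=-1$ on it. Its complement is a sum of pairwise inequivalent irreducible real modules, each preserved by $\mathrm{Ad}_C$. For $k_2>0$, these are the nonzero ones among $su(V_j)$, $\Lambda^2_\C V_j$, $V_1\otimes_\C V_2$, and $V_1\otimes_\C\bar V_2$. For $k_2=0$, they are the nonzero ones among $su(V_1)$, $\Lambda_\C^2V_1$, $so(V_2)$, and $V_1\otimes_\R V_2$. The symmetric operator $\mathbf I$ is scalar on each of them, so it commutes with $\mathrm{Ad}_C$. Hence $\gamma(t)\mapsto C\gamma(-t)$ takes solutions of \eqref{ball} to solutions.

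Write $\gamma=\cos\vartheta\,\mathbf v_1+\sin\vartheta\,\mathbf v_2$ with unit vectors $\mathbf v_j\in V_j$ and $0<\vartheta<\pi/2$. If $\dim V_2=1$, we instead fix $\mathbf v_2$, let $|\vartheta|<\pi/2$, and replace $G$ by $G_1$. The omitted set has codimension at least two, so almost every trajectory avoids it.

The invariant functions polynomial in $\dot\gamma$ are generated, over functions of $\vartheta$, by $\dot\vartheta$, by $a_j=\la\kappa\gamma_j,\dot\gamma_j\ra$, and by the squared lengths $n_j$ of the components of $\dot\gamma_j$ orthogonal to $\gamma_j$ and $\kappa\gamma_j$. We omit those that vanish identically. In the velocity, $\dot a_j$ has degree at most two and $\dot n_j$ has degree at most three. The time reversal fixes $\vartheta,a_j,n_j$, so both derivatives are odd in $\dot\vartheta$. For $\mathbf a=(a_j)$ and $\mathbf n=(n_j)$, this forces
\[
\dot{\mathbf a}=\dot\vartheta\,\big(A_1(\vartheta)\mathbf a+P_1(\vartheta)\big),\qquad
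\dot{\mathbf n}=\dot\vartheta\,\big(A_2(\vartheta)\mathbf n+P_2(\vartheta,\mathbf a)\big),
\]
with coefficients analytic in $\vartheta$ and with $P_2$ polynomial in $\mathbf a$.

As equations in $\vartheta$, these are two successive linear systems, and their solutions exist on the whole interval. The values of the solutions at a fixed $\vartheta_0$ are first integrals. Together with the energy, which determines $\dot\vartheta^2$, they cut out curves in $M/G$, regular where $\dot\vartheta\ne0$. Lemma \ref{qp}, applied to $G$ and the flow, gives quasi-periodicity at almost every point.

For such a point $\mathbf x$, the motion in $M/G$ is periodic, so $\mathbf x(t_0)=R\,\mathbf x(0)$ for some $t_0>0$ and $R\in G$. The trajectory stays in the span of the initial vectors $\gamma_j,\dot\gamma_j,\kappa\gamma_j,\kappa\dot\gamma_j$, since the reflection in this span belongs to $G$. Thus $R$ can be chosen in a subgroup of rank at most $4$, and of rank at most $2$ when $\kappa$ has rank two. The dimension of the closure of the trajectory exceeds this rank by at most one.
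\end{proof}

\end{document}
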